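\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\DeclareMathOperator{\NTP}{NTP}
\DeclareMathOperator{\TP}{TP}
\DeclareMathOperator{\FHP}{FHP}
\DeclareMathOperator{\WFHP}{WFHP}
\DeclareMathOperator{\ACFA}{ACFA}
\DeclareMathOperator{\VFA}{VFA}
\DeclareMathOperator{\bdn}{bdn}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\RV}{RV}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\ac}{ac}
\newcommand{\M}{\mathbb{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\alg}{\mathrm{alg}}

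\begin{document}

\title{Fractional Helly theorems for $\NTP_2$ formulas and $\NTP_2$ fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $\NTP_2$ is itself a fractional Helly property. A formula is $\NTP_2$ exactly when every finite family of its instances with many consistent $q$-tuples has a subfamily of linear size satisfying a $(p,k)$-property, the finitary form of non-dividing. The bounds are polynomial, and the optimal $q$ is determined by the burden. It follows that the property FHP of Chernikov and Jiang is the conjunction of $\NTP_2$ and weak FHP, and that every fractional Helly theorem improves to a colorful one with polynomial bounds. We then prove a general Ax-Kochen-Ershov principle for FHP. We establish FHP for $\ACFA$, for $\VFA_0$, and for bounded perfect PAC, bounded PRC and bounded P$p$C fields, answering questions of Chernikov and Jiang.
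\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A family of sets has the \emph{fractional Helly property} (FHP) if, for some $q$, any finite subfamily in which a positive fraction of the $q$-tuples intersect has a point in a positive fraction of its members. Convex sets in $\mathbb{R}^d$ have this property \cite{KL}. So do families of finite VC-dimension, by a theorem of Matou\v{s}ek \cite{Mat}, and hence all definable families in NIP theories.

Chernikov and Jiang \cite{CJ} began a systematic study of the theories in which every definable family has FHP. They proved that such theories are $\NTP_2$, and that pseudofinite fields and ultraproducts of the $p$-adics are among them. They also showed that the converse fails, for example for the integers with a predicate for the primes. This leaves two basic questions. How much of the fractional Helly theorem follows from $\NTP_2$ alone? And does the full theorem hold in the other standard $\NTP_2$ fields?

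In Section \ref{sec: NTP2} we answer the first question, for individual formulas in arbitrary theories. Recall that a family has the \emph{$(p,k)$-property} if among any $p$ of its members some $k$ intersect. A formula $\varphi(x,b)$ does not $k$-divide over $A$ precisely when its conjugates over $A$ have the $(p,k)$-property for some $p$. Our theorem is obtained from the fractional Helly theorem by putting this condition in the place of a common point.

\begin{thm*}[Theorems \ref{thm: NTP2} and \ref{thm: burden}]
A formula $\varphi(x,y)$ is $\NTP_2$ if and only if for every $k$ there are $q,p,C\in\mathbb{N}$ and $c>0$ such that the following holds for all $\alpha>0$. In any finite family of instances of $\varphi$ in which an $\alpha$-fraction of the $q$-tuples are consistent, some subfamily containing a $c\alpha^C$-fraction of the members has the $(p,k)$-property.

Moreover, $\bdn(\M^x)\le d$ if and only if one can take $q=d+1$ for all $\varphi(x,y)$ and all $k$.
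\end{thm*}

For general set systems no such subfamily exists \cite[Lemma 2.5]{CJ}, and the theorem says that $\TP_2$ is the only obstruction. Measure-theoretic descriptions of burden were previously available in NIP theories \cite{Pil} and in FHP theories \cite[Section 4]{CJ}. The closest combinatorial result is Holmsen's theorem \cite{Hol}, which implies that a colorful Helly theorem yields a fractional one. There the forbidden arrays have minimal rows, each a single inconsistent tuple. Our proof follows his strategy of turning a large matching of inconsistent tuples into a dense set of them.

The theorem identifies what separates FHP from $\NTP_2$. The \emph{weak} FHP of \cite{CJ} asks for a point in many members only for families with a $(p,k)$-property.

\begin{thm*}[Corollary \ref{cor: FHP}]
A family of sets has $\FHP$ if and only if it is $\NTP_2$ and has weak $\FHP$. If it satisfies the fractional Helly theorem for $q$-tuples, then it satisfies the colorful fractional Helly theorem for $q$-tuples, with polynomial bounds.
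\end{thm*}

The remaining sections concern fields. In \cite[Theorem 8.5]{CJ}, FHP is transferred from the residue field to a henselian field of equicharacteristic $0$ by analyzing indiscernible sequences in the valued field. In Section \ref{sec: AKE} we give a compression argument that needs nothing beyond relative quantifier elimination. It therefore also applies in mixed and positive characteristic, and in the presence of operators.

\begin{thm*}[Corollary \ref{cor: AKE}]
A valued field, possibly with an automorphism or a derivation, that eliminates field quantifiers in a leading term or angular component language has $\FHP$ if and only if the structure on its auxiliary sorts has $\FHP$.
\end{thm*}

In Sections \ref{sec: PRC} and \ref{sec: ACFA} we use random choices in Galois groups to treat the fields listed in \cite[Problem 8.15(2),(3)]{CJ}.

\begin{thm*}[Corollary \ref{cor: PRC}, Theorem \ref{thm: ACFA} and Corollary \ref{cor: VFA}]
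The following structures have $\FHP$:
\begin{enumerate}
\item bounded perfect PAC fields, bounded PRC fields and bounded P$p$C fields;
\item models of $\ACFA$, in any characteristic;
\item models of $\VFA_0$, the theory of the non-standard Frobenius on algebraically closed valued fields of residue characteristic $0$.
\end{enumerate}
\end{thm*}

These structures were known to be $\NTP_2$ \cite{CH,CHils,Mon}. Related measures were constructed on bounded perfect PAC fields by Chatzidakis and Ramsey \cite{CR}, and on finite-dimensional sets in $\ACFA$ by Ryten and Toma\v{s}i\'c \cite{RT}; we use neither. We do not treat imperfect PAC fields, and the general question of which fields have FHP \cite[Problem 8.15(1)]{CJ} remains open.

\section{Basic properties of FHP families}

We write $[n]=\{1,\ldots,n\}$, and $\M$ denotes a monster model of a complete theory. A \emph{measure} on a family of sets $\F$ is always a finitely supported probability measure. Tuples from $\F$ may have repetitions. A tuple is \emph{consistent} if its entries have a common point. A tuple of length at least $k$ is \emph{$k$-inconsistent} if every subtuple of length $k$ is inconsistent. Thus $\F$ has the $(p,k)$-property if there is no $k$-inconsistent $p$-tuple from $\F$. The \emph{$\mu$-depth} of a point $a$ is $\mu(\{S\in\F:a\in S\})$.

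\begin{defn}
Let $\F$ be a family of sets.
\begin{enumerate}
\item $\F$ has $\FHP_q$ if for every $\alpha>0$ there is $\beta>0$ with the following property: whenever $\mu$ is a measure on $\F$ and a $\mu^q$-random tuple is consistent with probability at least $\alpha$, some point has $\mu$-depth at least $\beta$.
\item $\F$ has $\WFHP_k$ if for every $p\geq k$ there is $\beta>0$ with the following property: whenever the support of a measure $\mu$ on $\F$ has the $(p,k)$-property, some point has $\mu$-depth at least $\beta$.
\end{enumerate}
It has $\FHP$, respectively $\WFHP$, if this holds for some $q$, respectively some $k$. A formula $\varphi(x,y)$ has one of these properties if the family $\{\varphi(\M,b):b\in\M^y\}$ does. A structure has $\FHP$ if all of its formulas do.
\end{defn}

These definitions are equivalent to the counting versions in \cite[Definitions 2.1 and 2.2]{CJ}, by approximating with rational weights as in \cite[Proposition 3.6]{CJ}. Clearly $\FHP_q$ implies $\FHP_{q+1}$, and $\FHP$ passes to subfamilies and to reducts. It does not depend on the model, nor on naming constants.

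\begin{fact}\label{fact: basic}
\begin{enumerate}
\item \cite{Mat} Every family of finite VC-dimension has $\FHP$.
\item \cite[Lemma 2.11(2)]{CJ} If $\F$ and $\G$ have $\FHP$, then so does $\{S\cup S':S\in\F,\ S'\in\G\}$.
\item \cite[Lemma 2.11(3)]{CJ} If every formula $\varphi(x,y)$ with $|x|=1$ has $\FHP$, then every formula does.
\end{enumerate}
\end{fact}

By (3), the disjoint union of two $\FHP$ structures has $\FHP$. Indeed, a formula with one object variable defines a family covered by finitely many definable families of one of the two structures, and these can be coded by a single formula.

\section{A fractional Helly theorem for $\NTP_2$ formulas and burden}\label{sec: NTP2}

\subsection{Set systems omitting arrays}

\begin{defn}
Let $m\geq k$. An \emph{$(n,m,k)$-array} in $\F$ consists of $n$ rows, each a $k$-inconsistent $m$-tuple from $\F$, such that every \emph{path} (a choice of one entry from each row) is consistent. We say that $\F$ \emph{omits $(n,k)$-arrays} if for some $m\geq k$ it contains no $(n,m,k)$-array. It is $\NTP_2$ if for every $k$ it omits $(n,k)$-arrays for some $n$.
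\end{defn}

By compactness, a formula is $\NTP_2$ in the usual sense if and only if its family of instances is $\NTP_2$.

Failure of the $(p,k)$-property on every large subfamily need not produce many $k$-inconsistent tuples. The next two lemmas show that, when arrays are omitted, it does produce many $n$-inconsistent ones.

\begin{lem}\label{lem: transversal}
Assume that $\F$ omits $(n,k)$-arrays, and let $M\geq n$. Then there is $p\geq k$ such that, given any $M$ rows that are $k$-inconsistent $p$-tuples from $\F$, some path through them is $n$-inconsistent.
\end{lem}

\begin{proof}
Suppose there is no $(n,m,k)$-array. Color each path, viewed as an element of $[p]^M$, by the collection of those $n$-subsets of $[M]$ on which it is consistent. If $p$ is large enough, the product Ramsey theorem gives subrows of length $m$ all of whose paths have the same color. If this color contained an $n$-set, the corresponding subrows would form an $(n,m,k)$-array. So the color is empty.
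\end{proof}

\begin{lem}\label{lem: dense}
Let $\F,n,k,M,p$ be as in Lemma \ref{lem: transversal}. Let $\nu$ be a measure on $\F$ such that every subfamily with the $(p,k)$-property has measure at most $1/2$. Then a $\nu^M$-random tuple is $n$-inconsistent with probability at least $(2p^2)^{-M}$.
\end{lem}

\begin{proof}
Consider non-negative weightings $\lambda$ of the $k$-inconsistent $p$-tuples from the support of $\nu$ such that the sum of the $p$ marginals of $\lambda$ is at most $\nu$ pointwise. Choose one of maximal total weight. The members of the support at which the inequality is strict form a subfamily with the $(p,k)$-property, since otherwise $\lambda$ could be increased. Hence equality holds on a set of $\nu$-measure at least $1/2$, and $\lambda$ has total weight at least $1/(2p)$. After normalizing, $\lambda$ is a probability measure each of whose marginals is at most $2p\nu$.

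Sample $M$ rows independently from $\lambda$. By Lemma \ref{lem: transversal}, some path through them is always $n$-inconsistent. So there is a fixed $\eta\in[p]^M$ such that the path $\eta$ is $n$-inconsistent with probability at least $p^{-M}$. The distribution of this path is a product of marginals of $\lambda$, and is therefore at most $(2p)^M\nu^M$. The bound follows.
\end{proof}

\begin{thm}\label{thm: comb}
Assume that $\F$ omits $(n,k)$-arrays and omits $(q,n)$-arrays. Then there are $p,C\in\mathbb{N}$ and $c>0$ satisfying the following. Let $\mu_1,\ldots,\mu_q$ be measures on $\F$ such that a $(\mu_1\times\cdots\times\mu_q)$-random tuple is consistent with probability at least $\alpha>0$. Then for some $i\in[q]$ there is a subfamily $\G\subseteq\F$ with the $(p,k)$-property and $\mu_i(\G)\geq c\alpha^C$.
\end{thm}

\begin{proof}
Choose $M\geq n$ such that there is no $(q,M,n)$-array, and let $p$ be given by Lemma \ref{lem: transversal}. Put
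\[
c_0:=(2p^2)^{-M},\qquad \alpha_0:=\alpha,\qquad \alpha_{j+1}:=c_0(\alpha_j/2)^{M+1}.
\]
Then $\alpha_q=c\alpha^C$, where $C=(M+1)^q$ and $c>0$ does not depend on $\alpha$. Also $\alpha_q\leq\alpha_j/4$ for all $j<q$. Suppose that every subfamily with the $(p,k)$-property has $\mu_i$-measure less than $\alpha_q$, for every $i$.

By induction on $j\leq q$ we choose $n$-inconsistent $M$-tuples $R_1,\ldots,R_j$ such that:
\begin{itemize}
\item[$(*)_j$] with probability at least $\alpha_j$, a $(\mu_{j+1}\times\cdots\times\mu_q)$-random tuple is consistent together with each path through $R_1,\ldots,R_j$.
\end{itemize}
Here $(*)_0$ is the hypothesis, and $(*)_q$ gives a $(q,M,n)$-array, a contradiction.

Assume $(*)_j$, where $j<q$. For $\bar S=(S_{j+2},\ldots,S_q)$, let $\mathcal{A}_{\bar S}$ be the family of all $S$ such that $(S,\bar S)$ is consistent together with each path through $R_1,\ldots,R_j$. With probability at least $\alpha_j/2$ over $\bar S$ we have $\mu_{j+1}(\mathcal{A}_{\bar S})\geq\alpha_j/2$. For such $\bar S$, the measure $\mu_{j+1}$ conditioned on $\mathcal{A}_{\bar S}$ satisfies the hypothesis of Lemma \ref{lem: dense}, because $\alpha_q\leq\alpha_j/4$. So with probability at least $c_0(\alpha_j/2)^M$, a $\mu_{j+1}^M$-random tuple is $n$-inconsistent and has all its entries in $\mathcal{A}_{\bar S}$.

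By Fubini, there is one $n$-inconsistent $M$-tuple $R_{j+1}$ whose entries lie in $\mathcal{A}_{\bar S}$ for a set of $\bar S$ of measure at least $\alpha_{j+1}$. This is $(*)_{j+1}$.
\end{proof}

\subsection{$\NTP_2$, burden and FHP}

Let $\mathrm{H}(q,k)$ be the following property of a family $\F$. For every $\alpha>0$ there are $p\geq k$ and $\beta>0$ such that, whenever $\mu$ is a measure on $\F$ and a $\mu^q$-random tuple is consistent with probability at least $\alpha$, some subfamily of measure at least $\beta$ has the $(p,k)$-property.

\begin{lem}\label{lem: converse}
If $\F$ satisfies $\mathrm{H}(q,k)$, or has $\FHP_q$, then it omits $(q,k)$-arrays.
\end{lem}

\begin{proof}
Given a $(q,m,k)$-array, let $\mu$ be the distribution of a uniformly random entry. With probability $q^{-q}$ the $i$th of $q$ samples comes from row $i$ for every $i$, and then the samples are consistent. On the other hand, a subfamily with the $(p,k)$-property contains fewer than $p$ entries of each row, so it has measure less than $p/m$. Likewise every point has depth less than $k/m$. Either hypothesis therefore bounds $m$.
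\end{proof}

\begin{thm}\label{thm: NTP2}
The following are equivalent for a family $\F$, in particular for the family of instances of a formula:
\begin{enumerate}
\item $\F$ is $\NTP_2$;
\item for every $k$ there is $q$ such that $\F$ satisfies $\mathrm{H}(q,k)$;
\item for every $k$ there is $q$ such that the conclusion of Theorem \ref{thm: comb} holds.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1) and fix $k$. Choose $n$ such that $\F$ omits $(n,k)$-arrays, and then $q$ such that it omits $(q,n)$-arrays. Theorem \ref{thm: comb} gives (3). Taking all the measures equal gives (2), and (2) implies (1) by Lemma \ref{lem: converse}.
\end{proof}

Recall that $\bdn(\M^x)\leq d$ means that there is no inp-pattern of depth $d+1$ in $x$ (see \cite{Che}). Such a pattern is an array with $d+1$ infinite rows and consistent paths, where row $i$ is a $k_i$-inconsistent sequence of instances of some $\varphi_i(x,y_i)$. Finitely many formulas can be coded by one. So, by compactness, $\bdn(\M^x)\leq d$ if and only if every $\varphi(x,y)$ omits $(d+1,k)$-arrays for every $k$.

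\begin{thm}\label{thm: burden}
In any theory, $\bdn(\M^x)\leq d$ if and only if every formula $\varphi(x,y)$ satisfies $\mathrm{H}(d+1,k)$ for every $k$. In this case the conclusion of Theorem \ref{thm: comb} holds with $q=d+1$.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm: comb} with $n=q=d+1$. The converse is Lemma \ref{lem: converse}.
\end{proof}

\begin{cor}\label{cor: FHP}
Let $\F$ be any family of sets.
\begin{enumerate}
\item $\F$ has $\FHP$ if and only if it is $\NTP_2$ and has $\WFHP$.
\item Suppose that $\F$ has $\FHP_q$. Then there are $c,C>0$ such that, for all measures $\mu_1,\ldots,\mu_q$ on $\F$, if a $(\mu_1\times\cdots\times\mu_q)$-random tuple is consistent with probability $\alpha>0$, then some point has $\mu_i$-depth at least $c\alpha^C$ for some $i$.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose $\F$ has $\FHP_q$. By Lemma \ref{lem: converse} it omits $(q,k)$-arrays for all $k$, so it is $\NTP_2$. If the support of $\mu$ has the $(p,q)$-property, then $q$ independent samples are consistent with probability at least $1/\binom{p}{q}$. Hence $\F$ has $\WFHP_q$.

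Conversely, suppose that $\F$ is $\NTP_2$ and has $\WFHP_k$. Theorem \ref{thm: NTP2} provides a subfamily $\G$ with the $(p,k)$-property and of measure at least $c\alpha^C$, where $p$ does not depend on $\alpha$. Applying $\WFHP_k$ to the measure conditioned on $\G$ gives a point of depth at least $c'\alpha^C$. This proves (1). For (2), argue in the same way, using Theorem \ref{thm: comb} with $n=k=q$.
\end{proof}

\section{Ax-Kochen-Ershov for FHP}\label{sec: AKE}

\subsection{Functions with NIP graphs}

Let $u:\M^x\times\M^y\to\M^z$ be a definable function. We say that it has an \emph{NIP graph} if the formula $u(x,y)=z$ is NIP, with object variable $x$ and parameter variables $y,z$.

The next lemma is a form of uniform definability over finite sets (compare \cite{CS}) for the values of $u$. Sets like the $U_j$ in its proof appear in the study of multiclass learning \cite{DS}.

\begin{lem}\label{lem: compression}
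Assume that $u$ has an NIP graph. Then there are $r\geq2$ and definable partial functions $g_0,\ldots,g_{r-1}$ such that for all $a\in\M^x$ and $b_1,\ldots,b_r\in\M^y$ there are $i\in[r]$ and $j<r$ with
\[
u(a,b_i)=g_j\big(b_i,\ (b_l)_{l\neq i},\ (u(a,b_l))_{l\neq i}\big).
\]
\end{lem}

\begin{proof}
By NIP, choose $r\geq 2$ such that no $r$ sets of the form $\{x:u(x,b)=e\}$ are Boolean independent. For $\bar b=(b_1,\ldots,b_r)$ let
\[
U_0(\bar b):=\{(u(a,b_1),\ldots,u(a,b_r)):a\in\M^x\}.
\]
Let $U_{j+1}(\bar b)$ consist of those $\bar e\in U_j(\bar b)$ such that, for every $i\in[r]$, some element of $U_j(\bar b)$ differs from $\bar e$ exactly in coordinate $i$. These sets are definable uniformly in $\bar b$, and the construction commutes with permutations of $[r]$.

Suppose $\bar e\in U_r(\bar b)$, and let $I\subseteq[r]$. Changing the coordinates in $I$ one at a time, we reach an element of $U_0(\bar b)$ that differs from $\bar e$ exactly on $I$. So the sets $\{x:u(x,b_i)=e_i\}$ are Boolean independent, contrary to the choice of $r$. Hence $U_r(\bar b)=\emptyset$.

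Every $\bar e\in U_0(\bar b)$ thus lies in $U_j(\bar b)\setminus U_{j+1}(\bar b)$ for some $j<r$. For some $i$, it is then the only element of $U_j(\bar b)$ with the given coordinates outside $i$. It remains to define $g_j(y,\bar y,\bar z)$ as the unique $z$ with $(z,\bar z)\in U_j(y,\bar y)$, whenever there is exactly one.
\end{proof}

\begin{thm}\label{thm: transfer}
Assume that $u:\M^x\times\M^y\to\M^z$ has an NIP graph, and that every formula whose object variables range over a power of $\M^z$ has $\FHP$. Then for every formula $\psi(z,y)$, the formula $\varphi(x,y):=\psi(u(x,y),y)$ has $\FHP$.
\end{thm}

\begin{proof}
By Fact \ref{fact: basic}(1), the family consisting of $\emptyset$ and all sets $\{x:u(x,b)=e\}$ has $\FHP_{q_1}$ for some $q_1$. Let $r$ and $g_j$ be as in Lemma \ref{lem: compression}. With $t$ ranging over $(\M^z)^{r-1}$ and $\bar c$ over $(\M^y)^{r-1}$, put
\begin{align*}
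\theta_j(x,t,y,\bar c)&:=\ \varphi(x,y)\wedge u(x,y)=g_j(y,\bar c,t),\\
\Psi_j(t;y_1,\ldots,y_{q_1},\bar c)&:=\ \exists x\bigwedge_{i\in[q_1]}\theta_j(x,t,y_i,\bar c).
\end{align*}
By assumption there is $q_2$ such that every $\Psi_j$ has $\FHP_{q_2}$. Let $q:=q_1q_2$ and $Q:=r^2q+r$. We show that $\varphi$ has $\FHP_Q$.

Suppose first that $a$ satisfies $\varphi(x,b_i)$ for all $i\in[Q]$. Lemma \ref{lem: compression} writes each $r$-subset of $[Q]$ as $I\cup\{i\}$ with $|I|=r-1$, and assigns to it some $j<r$. Some pair $(I,j)$ occurs for at least
\[
\binom{Q}{r}\Big/\left(r\binom{Q}{r-1}\right)=\frac{Q-r+1}{r^2}\geq q
\]
different $i$. For all these $i$ we have $\theta_j(a,t,b_i,\bar c)$, where $\bar c=(b_l)_{l\in I}$ and $t=(u(a,b_l))_{l\in I}$.

Now let $\mu$ be a measure on the parameters such that $Q$ random instances of $\varphi$ are consistent with probability at least $\alpha$. Take a union bound over $j$, $I$ and the $q$ indices $i$, and then fix the values of the samples indexed by $I$. We obtain $j$ and $\bar c$ such that $\mu^q$-random $b_1,\ldots,b_q$ satisfy
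\[
\exists t\,\exists x\bigwedge_{i\in[q]}\theta_j(x,t,b_i,\bar c)
\]
with probability at least $\alpha/(rQ^{r-1+q})$.

Split the $q$ samples into $q_2$ blocks of length $q_1$ and apply $\FHP_{q_2}$ for $\Psi_j$. This gives a single $t$ such that $\Psi_j(t;b_1,\ldots,b_{q_1},\bar c)$ has $\mu^{q_1}$-probability at least some $\beta_1>0$ depending only on $\alpha$. For this $t$, each set $\theta_j(\M,t,b,\bar c)$ is contained in $\varphi(\M,b)$, and is either empty or of the form $\{x:u(x,b)=e\}$. So $\FHP_{q_1}$ gives a point whose depth is bounded below in terms of $\alpha$ only.
\end{proof}

\subsection{Valued fields with relative quantifier elimination}

Let $(K,v)$ be a valued field with maximal ideal $\mathfrak{m}$, possibly equipped with an automorphism or a derivation. We add auxiliary sorts in one of two ways.
\begin{enumerate}
\item[(a)] The leading term sorts $\RV_n=K^\times/(1+n\mathfrak{m})\cup\{0\}$, for integers $n\geq1$ that are non-zero in $K$, with the maps $\rv_n:K\to\RV_n$.
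\item[(b)] The residue field $k$ and the value group $\Gamma\cup\{\infty\}$, with an angular component map $\ac$ and the valuation $v$.
\end{enumerate}
The auxiliary sorts carry a structure $\mathcal{A}$, which may be an arbitrary expansion of the usual one.

\begin{cor}\label{cor: AKE}
Assume that the theory of $(K,\mathcal{A})$ eliminates quantifiers over the field sort. Then $(K,\mathcal{A})$ has $\FHP$ if and only if $\mathcal{A}$ has $\FHP$.
\end{cor}

\begin{proof}
One direction is clear, so assume that $\mathcal{A}$ has $\FHP$. By quantifier elimination, a formula with object variables in the auxiliary sorts defines a subfamily of an $\mathcal{A}$-definable family, so it has $\FHP$.

If $x$ is a field variable, then any $\varphi(x,y)$ is equivalent to $\psi(u(x,y),y)$ for some $\psi$ and some $u$ of the following kind. There are finitely many terms $F_i(x,y)$ of the field sort, and $u$ is the tuple of all $\rv_{n_i}(F_i)$ in case (a), or of all $(\ac(F_i),v(F_i))$ in case (b). Each $F_i$ is a polynomial in the images of the field variables under iterates of the operator.

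A non-empty fibre of the $i$th component of $u$ is defined, for some $c\in K$, by
\[
F_i=c=0\quad\vee\quad v(F_i-c)>v(c)+v(n_i),
\]
where $n_i=1$ in case (b). Regard the iterates of the variables as new variables. Then this is a quantifier-free formula of valued fields, which is NIP because algebraically closed valued fields are NIP. So $u$ has an NIP graph. We conclude by Theorem \ref{thm: transfer} and Fact \ref{fact: basic}(3).
\end{proof}

\begin{example}
\begin{enumerate}
\item Henselian fields of characteristic $0$ and any residue characteristic eliminate field quantifiers in language (a) \cite[Proposition 4.3]{Fle}. So such a field has $\FHP$ if and only if its leading term structure does.
\item Henselian fields of equicharacteristic $0$ \cite{Pas}, and algebraically maximal Kaplansky fields of positive characteristic \cite{HH}, eliminate field quantifiers in language (b). An angular component exists after passing to an elementary extension, and ordered abelian groups are NIP \cite{GS}. So such a valued field has $\FHP$ if and only if its residue field does. The first case is \cite[Theorem 8.5]{CJ}.
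\end{enumerate}
\end{example}

\section{Bounded PAC, PRC and P$p$C fields have FHP}\label{sec: PRC}

\subsection{Pseudo closed fields}

A perfect field is \emph{bounded} if it has finitely many extensions of each finite degree. Finite extensions of bounded fields are bounded.

\begin{defn}
Let $K$ be a perfect field. Let $K_1,\ldots,K_n$, with $n\geq0$, be algebraic extensions of $K$, each of them real closed or $p$-adically closed for some prime $p$. We say that $K$ is \emph{pseudo closed} with respect to $K_1,\ldots,K_n$ if every geometrically integral $K$-variety that has a smooth $K_i$-point for each $i$ has a $K$-point.
\end{defn}

For $n=0$ these are the perfect PAC fields. A bounded PRC field has finitely many real closures up to $K$-isomorphism, and a bounded P$p$C field has finitely many $p$-adic closures. In both cases the field is pseudo closed with respect to them (see \cite{Mon}).

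For the rest of the section $K$ is bounded and pseudo closed with respect to $K_1,\ldots,K_n$. Note that $K$ has characteristic $0$ if $n>0$.

We use standard properties of real closed and $p$-adically closed fields (see \cite{PR} for the latter). Their theories are NIP and model complete in the ring language. A relatively algebraically closed subfield of a model is a model. On an irreducible variety with a smooth rational point, the rational points are Zariski dense.

The following lemma is known for PRC and P$p$C fields \cite{Mon}. We include a proof for our setting.

\begin{lem}\label{lem: model complete}
The theory of $K$, with constants for its elements, is model complete.
\end{lem}

\begin{proof}
Let $M\succ K$. Since $K$ is bounded, $M^{\alg}=M\otimes_KK^{\alg}$. In particular, any inclusion between two models is a regular extension. Put $M_i:=M\otimes_KK_i$.

Embed $M$ elementarily over $K$ in an ultrapower $K^{\mathcal U}$. Then $M_i$ is the relative algebraic closure of $M$ in $K_i^{\mathcal U}$, so it is a model of the theory of $K_i$. A geometrically integral $M$-variety with a smooth $M_i$-point for each $i$ has a $K^{\mathcal U}$-point by \L o\'s's theorem, and hence an $M$-point. So $M$ is pseudo closed with respect to the $M_i$.

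Let $M\subseteq M'$ be models, and let $V$ be the locus over $M$ of a tuple from $M'$. Then $V$ is geometrically integral, and each of its non-empty open subsets over $M$ has a smooth $M'$-point. As $M_i\prec M'_i$, each has a smooth $M_i$-point for every $i$, and hence an $M$-point. So $M$ is existentially closed in $M'$, and Robinson's test applies.
\end{proof}

\subsection{Random composites of covers}

Choosing random elements of a Galois group is a classical method in field arithmetic \cite{FJ}. Here it shows that a fixed proportion of any collection of covers of the line can be made compatible.

\begin{lem}\label{lem: Galois}
For every $N$ there is $\gamma>0$ satisfying the following. Let $F_1,\ldots,F_s$ be extensions of $K(t)$ of degree at most $N$ inside a fixed separable closure, each regular over $K$. For $i\in[n]$, let $K_i^*$ be a field containing $K$, and let $\epsilon_{ij}:F_j\to K_i^*$, $j\in[s]$, be $K$-embeddings that agree on $t$. Let $\mu$ be a probability measure on $[s]$.

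Then there is $J\subseteq[s]$ with $\mu(J)\geq\gamma$ such that the composite $E$ of the $F_j$, $j\in J$, is regular over $K$, and for each $i$ the maps $\epsilon_{ij}$, $j\in J$, extend to a single embedding $E\to K_i^*$.
\end{lem}

\begin{proof}
Let $L$ be the Galois closure of $F_1\cdots F_s$ over $K(t)$. Let $G:=\Gal(L/K(t))$ and $K':=L\cap K^{\alg}$. We first bound $[K':K]$ independently of $s$.

The group $G$ embeds in a power of the symmetric group $S_N$. Let $G_0:=G$, and let $G_{h+1}$ be the intersection of the maximal normal subgroups of $G_h$ of index at most $N!$. If $G_h$ has non-trivial image in one of the factors $S_N$, then $G_{h+1}$ has strictly smaller image there. Hence $G_{N!}=1$.

Each $G_h/G_{h+1}$ is a direct product of simple groups of order at most $N!$, and so is each of its quotients. Passing to the images of the $G_h$ in $\Gal(K'/K)$, we see that $K'$ is reached from $K$ in $N!$ steps, each of them a composite of extensions of degree at most $N!$. By boundedness only finitely many fields can be reached in this way. So $[K':K]\leq r$ for some $r=r(K,N)$.

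For each $i$, fix a $K$-embedding $\iota_i:L\to(K_i^*)^{\alg}$ that agrees with the $\epsilon_{ij}$ on $t$. Make the following choices uniformly and independently:
\begin{itemize}
\item a lift $\tilde g\in G$ of each $g\in\Gal(K'/K)$;
\item elements $\tau_1,\ldots,\tau_n\in G$.
\end{itemize}
Let $J$ be the set of all $j$ such that every $\tilde g$ fixes $F_j$ pointwise and $\iota_i\tau_i|_{F_j}=\epsilon_{ij}$ for every $i$.

Since $F_j$ is regular over $K$, the group $\Gal(L/K'(t))$ acts transitively on the at most $N$ embeddings of $F_j$ in $L$ over $K(t)$. Hence each $\tilde g|_{F_j}$ is uniformly distributed among these embeddings, and so is each $\tau_i|_{F_j}$. Thus $j\in J$ with probability at least $\gamma:=N^{-r-n}$, and for some outcome $\mu(J)\geq\gamma$.

The field $E$ is fixed by all the $\tilde g$, so $E\cap K^{\alg}=K$. As $K$ is perfect, $E$ is regular over $K$. Finally, $\iota_i\tau_i$ maps each $F_j$ with $j\in J$ into $K_i^*$, so it maps $E$ into $K_i^*$.
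\end{proof}

Fix an affine space, and let $\pi$ be the projection to its first coordinate. The \emph{complexity} of a constructible set is the least $D$ such that the set is a Boolean combination of $D$ polynomial equations of degree at most $D$. Let $\mathcal{W}_D$ be the class of smooth, geometrically integral, locally closed $K$-subvarieties $W$ of complexity at most $D$ such that $\pi|_W$ is dominant and, in characteristic $0$, a smooth morphism.

\begin{prop}\label{prop: local global}
For every $D$ there is $\gamma>0$ satisfying the following. Let $W_1,\ldots,W_s\in\mathcal{W}_D$ be such that $\bigcap_{j\in[s]}\pi(W_j(K_i))\neq\emptyset$ for each $i\in[n]$. Then for every probability measure $\mu$ on $[s]$ there is $J\subseteq[s]$ with $\mu(J)\geq\gamma$ and $\bigcap_{j\in J}\pi(W_j(K))\neq\emptyset$.
\end{prop}

\begin{proof}
View each function field $K(W_j)$ as an extension of $K(t)$ via $\pi$. Let $F_j$ be the separable closure of $K(t)$ in $K(W_j)$. Then $F_j$ is regular over $K$. Its degree over $K(t)$ is the number of geometric components of the generic fibre of $\pi|_{W_j}$, which is bounded in terms of $D$. Fix a copy of each $F_j$ in a separable closure of $K(t)$.

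If $n>0$, the fibre product $Z$ of all the $W_j$ over $\mathbb{A}^1$ is smooth over $\mathbb{A}^1$, and it has a $K_i$-point for each $i$. The $K_i$-points are Zariski dense in the component through that point. So this component has a generic point in some $K_i^*\succ K_i$. The generic point gives $K$-embeddings $K(W_j)\to K_i^*$, $j\in[s]$, that agree on $t$ and whose images are algebraically independent over the image of $K(t)$. Let $\epsilon_{ij}$ be their restrictions to the $F_j$.

Let $J$ and $E$ be given by Lemma \ref{lem: Galois}. For $j\in J$, choose an $F_j$-variety $Y_j$ with function field $K(W_j)$. It is geometrically irreducible, because $F_j$ is separably closed in $K(W_j)$. Hence the product over $E$ of the $Y_j\times_{F_j}E$, $j\in J$, is geometrically irreducible. Let $E'$ be the function field of its reduction. Then $E'$ contains every $K(W_j)$, $j\in J$, and $E$ is separably closed in $E'$. So $E'$ is regular over $K$.

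For each $i$, the embedding $E\to K_i^*$ and the embeddings $K(W_j)\to K_i^*$ define a point of this product. By algebraic independence it is the generic point, so $E'$ embeds in $K_i^*$ over $K$.

Choose a smooth $K$-variety $Y$ with function field $E'$, small enough that the maps $Y\to W_j$, $j\in J$, are morphisms. It is geometrically integral. It has a $K_i^*$-point, and hence a $K_i$-point, for every $i$. So it has a $K$-point. The image of this point in $\mathbb{A}^1$ lies in $\pi(W_j(K))$ for all $j\in J$.
\end{proof}

\begin{thm}\label{thm: PCC}
A bounded field that is pseudo closed with respect to finitely many real closed or $p$-adically closed fields has $\FHP$.
\end{thm}

\begin{proof}
By Fact \ref{fact: basic}(3) and Lemma \ref{lem: model complete}, it is enough to consider a family of sets $\pi(V_b(K))$, where the $V_b$ are affine $K$-varieties of bounded complexity.

Call a point of $V_b$ good if it is a smooth point of the reduced variety and, in characteristic $0$, the map $\pi$ is either smooth at it or constant on its geometric component. The good points form a dense open set defined over $K$. Its geometric components are pairwise disjoint, so any of them that contains a $K$-point is defined over $K$. Now repeat this with the complement, which has smaller dimension. All the complexities involved remain bounded. So for some $D$ independent of $b$, the set $\pi(V_b(K))$ is a union of at most $D$ points and at most $D$ sets $\pi(W(K))$ with $W\in\mathcal{W}_D$. By Fact \ref{fact: basic}(1),(2), it suffices to show that $\{\pi(W(K)):W\in\mathcal{W}_D\}$ has $\FHP$.

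For $W\in\mathcal{W}_D$ let $W^\#:=\prod_{i\in[n]}\pi(W(K_i))$. Each $K_i$ is NIP, so these sets form a family of finite VC-dimension. It has $\FHP_q$ for some $q$. If some sets $\pi(W(K))$ have a common point, then so do the corresponding sets $W^\#$.

Suppose that $q$ random sets $\pi(W(K))$ are consistent with probability at least $\alpha$. Then the sets $W^\#$ have a common point for $W$ in a subfamily of measure at least some $\beta(\alpha)>0$. Proposition \ref{prop: local global}, applied to this subfamily, gives a point of $K$ of depth at least $\gamma\beta(\alpha)$.
\end{proof}

\begin{cor}\label{cor: PRC}
Bounded perfect PAC fields, bounded PRC fields and bounded P$p$C fields have $\FHP$.
\end{cor}

Montenegro \cite{Mon} proved that a PRC field is $\NTP_2$ if and only if it is bounded. So $\FHP$ and $\NTP_2$ are equivalent for PRC fields.

\section{$\ACFA$ and $\VFA_0$ have FHP}\label{sec: ACFA}

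\subsection{Difference closed fields}

\begin{fact}\label{fact: ACFA}\cite[Section 1]{CH}
The models $(K,\sigma)$ of $\ACFA$ are the existentially closed difference fields, and $K$ is algebraically closed in each of them.
\begin{enumerate}
\item Let $V$ and $W\subseteq V\times V^\sigma$ be irreducible varieties, with both projections of $W$ dominant. Then the points of $W$ of the form $(a,\sigma a)$ are Zariski dense in $W$.
\item Every formula $\varphi(x)$ is equivalent to a finite disjunction of formulas $\exists z\,\psi(x,z)$, where $\psi$ is quantifier-free and implies that $z$ is algebraic over $x,\sigma x,\ldots,\sigma^mx$ for some $m$.
\end{enumerate}
\end{fact}

By compactness, the degree of $z$ in (2) is bounded. By Fact \ref{fact: basic}(2), we can treat the disjuncts separately. We may also replace $x$, $z$ and the parameters by long enough tuples of their $\sigma$-iterates, adding the equations that link consecutive iterates. So it suffices to prove $\FHP$ for a family of subsets of $K^n$ of the form
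\[
X_b=\{a:\exists c\ \theta(a,c,\sigma a,\sigma c,b)\},
\]
where $\theta$ is a quantifier-free ring formula and, for some fixed $N$, every solution $(a,c)$ in an elementary extension satisfies $[K(a,c):K(a)]\leq N$. We fix such a family.

For $X\subseteq K^n$, let $X^\nabla:=\{(a,\sigma a):a\in X\}$. Let $\dim X$ be the dimension of the Zariski closure of $X^\nabla$.

\begin{lem}\label{lem: components}
For every $t$ there is $D$ such that, if $X$ is an intersection of $t$ sets $X_b$, then the Zariski closure of $X^\nabla$ has at most $D$ irreducible components.
\end{lem}

\begin{proof}
The set $X^\nabla$ is a projection of the set of \emph{$\sigma$-points} $(w,\sigma w)$ of a constructible set $S$ of bounded complexity. So it is enough to bound the number of components of the closure of these points. We use induction on $\dim S$.

We may assume that $S$ is irreducible and locally closed. Let $V_1,V_2$ be the closures of its two projections. If $V_2=V_1^\sigma$, then the $\sigma$-points are dense in $S$ by Fact \ref{fact: ACFA}(1). Otherwise they lie in $S\cap(V\times V^\sigma)$, where $V:=V_1\cap V_2^{\sigma^{-1}}$. This is a proper closed subset of $S$, again of bounded complexity.
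\end{proof}

\begin{lem}\label{lem: random sigma}
Let $W\subseteq K^n\times K^n$ be an irreducible variety. Let $\mu$ be a measure on parameters $b$ for which $X_b^\nabla\cap W$ is Zariski dense in $W$. Then some $a\in K^n$ has $\mu$-depth at least $1/N$.
\end{lem}

\begin{proof}
Let $(a,a')$ be a generic point of $W$ over $K$, and let $\Omega:=K(a,a')^{\alg}$. For each $b$ in the support of $\mu$, density and compactness give a solution $a_b$ of the formula defining $X_b$, in an elementary extension, such that $(a_b,\sigma a_b)$ is generic in $W$. Identify $(a_b,\sigma a_b)$ with $(a,a')$.

We obtain an isomorphism $\tau_0:K(a)\to K(a')$ that extends $\sigma$ and sends $a$ to $a'$. For each $b$ we also obtain a tuple $c_b$ of degree at most $N$ over $K(a)$, and an embedding $\tau_b:K(a,c_b)\to\Omega$ extending $\tau_0$, such that $\theta(a,c_b,a',\tau_b(c_b),b)$ holds.

Let $L$ be the composite of the fields $K(a,c_b)$. Choose an embedding $\tau:L\to\Omega$ uniformly at random among the extensions of $\tau_0$. It agrees with a given $\tau_b$ with probability at least $1/N$. So some $\tau$ agrees with $\tau_b$ for a set $B$ of parameters with $\mu(B)\geq1/N$.

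Since $\tau(K)=K$, the field $\Omega$ has the same transcendence degree over $L$ as over $\tau(L)$. Hence $\tau$ extends to an automorphism of $\Omega$. In the resulting difference field extension of $K$, the tuple $a$ satisfies the existential formulas defining $X_b$ for all $b\in B$. As $K$ is existentially closed, $\bigcap_{b\in B}X_b\neq\emptyset$.
\end{proof}

\begin{thm}\label{thm: ACFA}
Every model of $\ACFA$ has $\FHP$.
\end{thm}

\begin{proof}
We use an induction on dimension, as in \cite[Theorem 7.6]{CJ}. We prove the following by induction on $e\geq0$.
\begin{itemize}
\item[$(*)_e$] For all $t\geq0$ and $\alpha>0$ there is $\beta>0$ satisfying the following. Let $X$ be an intersection of $t$ sets $X_b$ with $\dim X\leq e$. If $X\cap X_{b_0}\cap\cdots\cap X_{b_e}\neq\emptyset$ with $\mu^{e+1}$-probability at least $\alpha$, then some point has $\mu$-depth at least $\beta$.
\end{itemize}
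The case $t=0$, $X=K^n$, $e=2n$ gives $\FHP_{2n+1}$.

Let $B$ be the set of $b$ such that $X\cap X_b$ is non-empty and has dimension $e$.

\textbf{Case 1.} $\mu(B)\geq\alpha/2$. For each $b\in B$, the set $X_b^\nabla$ is dense in one of the components of the closure of $X^\nabla$. By Lemma \ref{lem: components} there are at most $D=D(t)$ components. So one component works for a set of $b$ of measure at least $\alpha/(2D)$. Lemma \ref{lem: random sigma} gives a point of depth at least $\alpha/(2DN)$.

\textbf{Case 2.} $\mu(B)<\alpha/2$. Then there is $b_0\notin B$ such that $X':=X\cap X_{b_0}$ meets $X_{b_1}\cap\cdots\cap X_{b_e}$ with $\mu^e$-probability at least $\alpha/2$. The set $X'$ is non-empty and has dimension less than $e$. In particular this case does not occur when $e=0$. We conclude by $(*)_{e-1}$, applied to $X'$ with $t+1$ and $\alpha/2$.
\end{proof}

\subsection{The non-standard Frobenius on valued fields}

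\begin{fact}\label{fact: VFA}
(\cite{Azg}; see also \cite[Section 2]{CHils}.) Every $\aleph_1$-saturated model of $\VFA_0$ admits an angular component map commuting with $\sigma$, and the resulting structure eliminates field quantifiers. The auxiliary structure is the disjoint union of a model of $\ACFA$ and an o-minimal ordered difference group.
\end{fact}

\begin{cor}\label{cor: VFA}
Every model of $\VFA_0$ has $\FHP$.
\end{cor}

\begin{proof}
The residue difference field has $\FHP$ by Theorem \ref{thm: ACFA}. The value group is NIP, so it has $\FHP$ by Fact \ref{fact: basic}(1). Hence their disjoint union has $\FHP$. Apply Corollary \ref{cor: AKE} and Fact \ref{fact: VFA}.
\end{proof}

By \cite[Theorem 5.11]{CJ}, it follows that in every virtually solvable group definable in one of the fields of Sections \ref{sec: PRC} and \ref{sec: ACFA}, a definable set is $f$-generic if and only if it has positive measure for some invariant Keisler measure.

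In view of Corollary \ref{cor: FHP}, the gap between $\NTP_2$ and $\FHP$ for fields comes down to the following question.

\begin{problem}
Does every $\NTP_2$ field, in the pure ring language, have $\WFHP$? In particular, do imperfect bounded PAC fields have it?
\end{problem}

\end{document}
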